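\documentclass[reqno,12pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\rk}{rk}

\title{Strong Stability of Syzygy Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The syzygy bundle $M_L$ of a globally generated line bundle $L$ is the kernel of its evaluation map. Ein, Lazarsfeld and Mustopa asked whether, on a surface of characteristic $p$, the syzygy bundles of sufficiently positive line bundles remain slope stable under all Frobenius pullbacks. In this paper we answer their question affirmatively for every smooth projective variety of dimension at least two. We establish four results: (1) for ample $A$ and arbitrary $P$, the bundle $M_{P+dA}$ is strongly stable with respect to $A$ once $d$ is large, (2) the threshold for $d$ is explicit and does not involve the characteristic, (3) $M_L$ is strongly stable with respect to $L$ for all but finitely many classes in any closed subcone of the ample cone; and (4) the restriction on the dimension is necessary, since on Hermitian curves no line bundle of large degree has a strongly semistable syzygy bundle.
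\end{abstract}

\maketitle

\section{Introduction}

Half a century ago, Gieseker \cite{gieseker} showed that curves of every genus $g\geq 2$ can carry stable vector bundles whose pullbacks under the Frobenius morphism are unstable. The Harder-Narasimhan filtration \cite{hn} is therefore not compatible with pullback in positive characteristic, and one is led to the {\em strongly} (semi)stable bundles, all of whose Frobenius pullbacks are (semi)stable. Strong semistability is preserved by tensor products \cite{rr}, underlies Langer's proof of boundedness in positive characteristic \cite{langer}, and governs the Hilbert-Kunz multiplicities of curves \cite{brennerhk, trivedihk}. It is also hard to verify, because it consists of infinitely many conditions. It follows from semistability when the cotangent bundle has no subsheaf of positive slope \cite{mr}, but no such shortcut is available on varieties of general type.

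Our concern here is with syzygy bundles. On a curve of genus $g$ these are stable in degree at least $2g+1$ by a theorem of Ein and Lazarsfeld \cite{el}, which Butler extended to higher rank \cite{butler}; projective spaces were treated in \cite{flenner, trivedipn, coanda}. Ein, Lazarsfeld and Mustopa \cite{elm} proved stability for sufficiently positive line bundles on any surface, and closed their paper with a list of problems. The extension to all dimensions, obtained for abelian varieties in \cite{cl}, was established with effective bounds by Rekuski \cite{rekuski}. Stability with respect to an arbitrary polarisation was disproved by Devey, Hering, Jochemko and S\"u\ss\ \cite{dhjs}. The remaining question, which is the second half of \cite[Problem 2.5]{elm}, asks whether these bundles are strongly stable in characteristic $p$. To our knowledge it has been open even for surfaces. The closest result is due to Farkas and Larson \cite{fl}, and gives strong semistability on {\em very general} curves.

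\subsection*{Outline and summary of results}
Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field of characteristic $p>0$. The {\bf syzygy bundle} of a globally generated line bundle $L$ is defined by the exact sequence
\[
0\to M_L\to H^0(X,L)\otimes\cO_X\to L\to 0.
\]
We write tensor products of line bundles additively. The following result, which is Corollary \ref{cor:elm} below, answers the question of Ein, Lazarsfeld and Mustopa.

\begin{theorem*}[\textbf{A}]
Assume $n\geq2$. If $A$ is an ample line bundle and $P$ is any line bundle, then $M_{P+dA}$ is strongly stable with respect to $A$ for all sufficiently large $d$.
\end{theorem*}

\noindent It is deduced from an effective statement (Theorem \ref{thm:effective}), whose hypotheses can always be arranged by replacing $A$ with a multiple and twisting $P$.

\begin{theorem*}[\textbf{B}]
Assume $n\geq 2$, let $A=cH$ with $H$ very ample and $c\geq 8$, and suppose that $H^i(X,P-iA)=0$ for all $i>0$. Then $M_{P+dA}$ is strongly stable with respect to $A$ whenever
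\[
d\geq 2\,(P\cdot A^{n-1})^2.
\]
\end{theorem*}

The arguments of \cite{coanda, rekuski} bound the rank of a subsheaf in terms of its degree by counting global sections. Such bounds cannot be used directly on the $q$-th Frobenius pullback, where degrees are multiplied by $q$ and ranks are unchanged. We prove two estimates which scale correctly with $q$. The first, in Section \ref{sec:sub}, excludes destabilising subsheaves unless their rank is close to that of $M_L$. The second is prepared in Section \ref{sec:curves} and proved in Section \ref{sec:quot}; it excludes destabilising quotients of small rank. For this we restrict the quotient to many curves through one point, and show that the negative parts of the resulting Harder-Narasimhan filtrations contribute independently to the fibre at that point.

Both estimates leave enough room to vary the line bundle and the polarisation together. This is done in Theorem \ref{thm:cones}, which has the following consequence.

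\begin{theorem*}[\textbf{C}]
Assume $n\geq2$, and let $\mathcal{K}\subset N^1(X)_\bbR$ be a closed cone whose nonzero elements are ample. With the exception of finitely many numerical classes, every line bundle $L$ in $\mathcal K$ is globally generated and has $M_L$ strongly stable with respect to $L$.
\end{theorem*}

In Section \ref{sec:hermitian} we show by example that the hypothesis $n\geq 2$ cannot be removed (Theorem \ref{thm:hermitian}). In particular, Theorem A cannot be obtained by quoting its analogue for curves, as is done for ordinary stability in \cite{elm}.

\begin{theorem*}[\textbf{D}]
Let $w\geq4$ be a power of $p$. On the plane curve $x^{w+1}+y^{w+1}+z^{w+1}=0$, no line bundle of degree at least $w^4$ has a strongly semistable syzygy bundle.
\end{theorem*}

\section{Frobenius pullbacks of syzygy bundles}\label{sec:background}

This section fixes notation and collects the standard facts which will be needed. We work over an algebraically closed field $\K$ of characteristic $p>0$. Varieties are smooth, projective and irreducible, and points are closed.

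\subsection{Slopes and Harder-Narasimhan filtrations}
Given an ample class $A\in N^1(X)_\bbR$, the {\bf degree} of a coherent sheaf $E$ is $\deg_A E=c_1(E)\cdot A^{n-1}$ and its {\bf slope} is $\mu_A(E)=\deg_AE/\rk E$. A vector bundle $E$ fails to be {\bf stable} precisely when there is an exact sequence
\begin{equation}\label{eq:destab}
0\to S\to E\to Q\to 0,\qquad \mu_A(S)\geq\mu_A(E)\geq\mu_A(Q),
\end{equation}
with $S$ and $Q$ nonzero and torsion-free. We call such a sequence {\em destabilising}. The bundle is {\bf semistable} if strict inequalities never occur in \eqref{eq:destab}.

If $E$ is a vector bundle on a curve, its {\bf negative part} $E^-$ is the quotient of $E$ by the largest step of its Harder-Narasimhan filtration whose graded pieces all have non-negative slope. It satisfies
\begin{equation}\label{eq:negpart}
\deg E^-\leq\deg E\qquad\text{and}\qquad H^0(E^-)=0.
\end{equation}

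\subsection{Frobenius pullbacks}
The letter $q$ always denotes a power of $p$, possibly $1$, and $F_q:X\to X$ is the absolute Frobenius morphism $f\mapsto f^q$. Pullback by $F_q$ multiplies degrees by $q$ and commutes with restriction to subvarieties. A bundle $E$ is {\bf strongly (semi)stable} if $F_q^*E$ is (semi)stable for every $q$. For a point $x$ with ideal $\fm_x$, we write $\fm_x^{[q]}$ for the ideal generated by the $q$-th powers of elements of $\fm_x$.

For a finite-dimensional vector space $V$, let $V^{(q)}$ be its base change along the $q$-th power map of $\K$. Since $\K$ is perfect, $W\mapsto W^{(q)}$ is a bijection from subspaces of $V$ to subspaces of $V^{(q)}$ which preserves dimensions, sums and intersections. If $E\subset V\otimes\cO_X$ is a subbundle with fibres $E(y)$, then $F_q^*E\subset V^{(q)}\otimes\cO_X$ has fibres $E(y)^{(q)}$. In particular, the fibre of $F_q^*M_L$ at $y$ is $H^0(X,L\otimes\fm_y)^{(q)}$.

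\subsection{Regular line bundles}\label{ssec:regular}
Let $A$ be very ample. A {\em curve section} is an intersection of $n-1$ members of $|A|$ such that all the successive intersections are smooth and irreducible of the expected dimension. General members have this property by Bertini's theorem.

A line bundle $P$ is {\bf regular} if $H^i(X,P-iA)=0$ for all $i>0$. In this case $P+jA$ is regular and globally generated for all $j\geq0$, and the restriction of $P$ to a hyperplane section is regular \cite[Section 1.8]{pag}. Consequently, for $j\geq 0$ every section of $P+jA$ on a hyperplane section or on a curve section extends to $X$. We will use the following notation throughout:
\[
a=A^n,\qquad b=P\cdot A^{n-1},\qquad g=\text{genus of a curve section}.
\]

\begin{definition}
We call $A$ {\bf admissible} if $A=cH$ for a very ample $H$ and an integer $c\geq8$.
\end{definition}

\begin{lemma}\label{lem:regular}
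Let $A$ be very ample and let $P$ be regular.
\begin{enumerate}
\item We have $h^0(X,P+dA)\geq a\binom{d+n}{n}$ for all $d\geq0$.
\item If $n\geq2$ and $A$ is admissible, then $b\geq a\geq 8^n$ and $b\geq g\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Y$ is a general hyperplane section, then $h^0(X,P+dA)\geq\sum_{j=0}^d h^0(Y,P+jA)$. Assertion (1) follows by induction on $n$, starting from a set of $a$ points.

For (2), adjunction gives $(K_X+(n-1)H)\cdot H^{n-1}\geq-2$, whence
\[
2g-2=(K_X+(n-1)A)\cdot A^{n-1}\geq c^{n-1}(-2+7)>0.
\]
On a curve section $C$ we have $H^1(C,P-A)=0$, so $b\geq a+g-1$ by Riemann-Roch. Finally, $a=c^nH^n\geq8^n$.
\end{proof}

\section{Subsheaves of Frobenius pullbacks}\label{sec:sub}

Here we bound the rank of a subsheaf of $F_q^*M_L$ in terms of its degree divided by $q$. The method is a Frobenius version of Green's vanishing theorem \cite[Theorem 3.a.1]{green}, which was first applied to the stability of $M_L$ in higher dimensions by Coand\u{a} \cite{coanda}. Fix a very ample $A$ on a variety $X$ of dimension $n\geq1$. We begin with an interpolation lemma in the style of \cite{horace}.

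\begin{lemma}\label{lem:horace}
For each integer $t\geq0$ there is a set $\Sigma(X,t)$ of $a\binom{t+n-1}{n}$ points of $X$ with the following property. If $D$ is a line bundle with $\deg_AD<qta$, then no nonzero section of $D$ lies in $\fm_x^{[q]}D$ for all $x\in\Sigma(X,t)$.
\end{lemma}
\begin{proof}
For $t=0$ take the empty set, and for $n=1$ take any $ta$ points. Otherwise we argue by induction on $n$ and $t$. Choose a smooth irreducible $Y\in|A|$ which avoids $\Sigma(X,t-1)$, and put
\[
\Sigma(X,t)=\Sigma(X,t-1)\sqcup\Sigma(Y,t).
\]
This set has the required cardinality. Suppose that $\sigma\neq0$ is a section of $D$ which vanishes as in the statement. Write $\sigma=f^j\sigma'$, where $f$ is the equation of $Y$ and $\sigma'|_Y\neq0$.

Assume first that $j<q$. At a point $x\in\Sigma(Y,t)$, complete $f$ to a regular system of parameters $f,z_2,\dots,z_n$. Then $\sigma'$ lies locally in the ideal
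\[
(\fm_x^{[q]}:f^j)=(f^{q-j},z_2^q,\dots,z_n^q),
\]
so $\sigma'|_Y$ lies in $\fm_{Y,x}^{[q]}$. Since $(D-jA)|_Y$ has degree less than $qta$, this contradicts the choice of $\Sigma(Y,t)$. Thus $j\geq q$. But then $\sigma/f^q$ is a nonzero section of $D-qA$, which has degree less than $q(t-1)a$. As $f$ is a unit at each point of $\Sigma(X,t-1)$, this contradicts the choice of that set.
\end{proof}

\begin{prop}\label{prop:sub}
Let $L$ be globally generated, and let $S\subset F_q^*M_L$ be a subsheaf of rank $s\geq1$ and degree $\deg_AS=-q\delta$. Then $-c_1(S)$ is effective, and
\[
\delta\geq1\qquad\text{and}\qquad s<\frac{a}{n!}\left(\frac{\delta}{a}+n\right)^n.
\]
\end{prop}
\begin{proof}
Put $V=H^0(X,L)$ and let $D$ be the dual of $\det S$. Evaluation at a point $x$ is a linear form on $V$, defined up to a scalar. It induces a map $M_L\to\cO_X$ whose image lies in $\fm_x$, and hence a map $\epsilon_x:F_q^*M_L\to\cO_X$ whose image lies in $\fm_x^{[q]}$.

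At a general point $y$, the fibre of $S$ is a subspace $W^{(q)}\subset V^{(q)}$ of dimension $s$. General points $x_1,\dots,x_s$ lie in the locus where $S$ is locally free and impose independent conditions on $W$. The map
\[
(\epsilon_{x_1},\dots,\epsilon_{x_s}):S\to\cO_X^{\oplus s}
\]
is then an isomorphism at $y$, so its determinant is a nonzero section $\sigma$ of $D$. Near $x_i$, the $i$-th row of the matrix of this map has entries in $\fm_{x_i}^{[q]}$. Therefore $\sigma$ lies in $\fm_{x_i}^{[q]}D$ for every $i$. In particular its divisor has multiplicity at least $q$ at $x_1$, and hence degree at least $q$. This gives $\delta\geq1$.

The restriction maps
\[
H^0(X,D)\to\bigoplus_{i=1}^s D/\fm_{x_i}^{[q]}D
\]
are the fibres of a morphism of vector bundles on $X^s$. We have seen that they fail to be injective for general tuples, so they fail to be injective for all tuples. Applying Lemma \ref{lem:horace} with $t=\lfloor\delta/a\rfloor+1$, we conclude that $s<a\binom{t+n-1}{n}\leq a(\delta/a+n)^n/n!$.
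\end{proof}

\section{Slopes of syzygy bundles on curves}\label{sec:curves}

Although syzygy bundles on curves need not be strongly semistable, their instability can be bounded independently of $q$. The purpose of this section is to obtain such bounds from nef classes on the square of the curve. This connection is studied by Fulger and Murayama in \cite{fm}.

Let $C$ be a curve of genus $g\geq1$ with canonical bundle $K$, and let $L$ be a line bundle of degree $\ell$. For $1\leq j\leq\ell-2g+1$, let $R_j\subset H^0(C,L)\otimes\cO_C$ be the subbundle with fibres $H^0(C,L-jy)$. Thus $R_1=M_L$, and taking leading terms gives
\begin{equation}\label{eq:jets}
R_j/R_{j+1}\simeq L+jK.
\end{equation}
We denote by $\pi_1,\pi_2:C\times C\to C$ the projections, by $\xi_1,\xi_2$ the numerical classes of their fibres, and by $\Delta$ the diagonal. The first family of classes below goes back to Mumford \cite{mumford}.

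\begin{lemma}\label{lem:nef}
The following classes on $C\times C$ are nef:
\begin{enumerate}
\item $(1+gt)\,\xi_1+(1+g/t)\,\xi_2-\Delta$, for every rational $t>0$;
\item $\gamma\,\xi_1+\gamma\,\xi_2-\Delta$, where $\gamma$ is the degree of a very ample line bundle $H$ on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\iota$ be an Abel-Jacobi embedding of $C$, and write $t=t_1/t_2$ with positive integers $t_i$. By the theorem of the cube and \cite[Theorem A.8.2.1]{hs}, the pullback of the theta divisor under $(x,y)\mapsto t_1\iota(x)+t_2\iota(y)$ has class
\[
gt_1^2\,\xi_1+gt_2^2\,\xi_2+t_1t_2(\xi_1+\xi_2-\Delta).
\]
Dividing by $t_1t_2$ gives (1). For (2), the line bundle $\pi_1^*H+\pi_2^*H-\Delta$ is globally generated, because the diagonal of a projective space is cut out by forms of bidegree $(1,1)$.
\end{proof}

We pass from ample classes to slopes by means of the Cartier operator, as is customary in proofs of semipositivity in characteristic $p$ (see \cite{patakfalvi}).

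\begin{prop}\label{prop:cartier}
Assume that $\ell\geq4g+j$, and let $\tau$ be a real number for which the class
\[
(\ell-2g+2)\,\xi_1+\tau\,\xi_2-j\Delta
\]
is ample. Then for every $q$, each nonzero quotient bundle of $F_q^*R_j$ has slope at least $-q\tau$.
\end{prop}
\begin{proof}
Since ampleness is open, we may decrease $\tau$ so that it lies in $\bbZ[1/p]$. A quotient which violates the bound continues to do so after further pullback, so we may also assume that $q$ is as large as we please.

We recall from \cite{tango} that the Cartier operator $H^0(K+pD)\to H^0(K+D)$ is surjective when $\deg D>2g-2$. Indeed, the kernel $\mathcal B$ of $F_{p*}K\to K$ satisfies $\mathcal B^\vee\otimes K\simeq\mathcal B$. Hence $H^1(\mathcal B(D))$ is dual to $H^0(\mathcal B(-D))$, which is contained in $H^0(K-pD)=0$.

Put $B=L-K$. Iterating the Cartier operator gives a $\K$-linear map
\[
H^0(C,K+qB)\to H^0(C,L)^{(q)}.
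\]
Since $\deg(B-jy)>2g-2$, it sends $H^0(K+qB-qjy)$ onto $H^0(L-jy)^{(q)}$ for every point $y$. The former spaces are the fibres of the vector bundle
\[
\mathcal N_q=\pi_{2*}\big(\pi_1^*(K+qB)-qj\Delta\big),
\]
so we obtain a surjection $\mathcal N_q\to F_q^*R_j$.

Fix a point $o\in C$, and consider the line bundle
\[
\mathcal L_q=\pi_1^*K+q\,(\pi_1^*B+\tau\,\pi_2^*o-j\Delta).
\]
The class in parentheses is ample. For large $q$, Serre vanishing shows that every section of $\mathcal L_q$ on $C\times\{o\}$ extends to $C\times C$. Thus $\pi_{2*}\mathcal L_q=\mathcal N_q(q\tau\, o)$ is generated by global sections at $o$, and all its quotient bundles have non-negative degree.
\end{proof}

\begin{cor}\label{cor:curves}
Assume that $\ell\geq8g^2+2g$, and let $q$ be arbitrary.
\begin{enumerate}
\item Every nonzero quotient bundle of $F_q^*R_1$ has slope at least $-9q/8$.
\item If $C$ has a very ample line bundle of degree $\gamma$ and $8j\gamma<\ell$, then every nonzero quotient bundle of $F_q^*R_j$ has slope at least $-q\ell/8$.
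\end{enumerate}
\end{cor}
\begin{proof}
We have $\ell\geq4g+j$ in both cases, with $j=1$ in the first. A nef class plus a positive combination of $\xi_1$ and $\xi_2$ is ample. So Proposition \ref{prop:cartier} applies with $\tau=9/8$ by Lemma \ref{lem:nef}(1), on taking $t$ slightly larger than $8g$. It applies with $\tau=\ell/8$ by Lemma \ref{lem:nef}(2), because $\ell-2g+2\geq\ell/8>j\gamma$.
\end{proof}

\section{Quotients of Frobenius pullbacks}\label{sec:quot}

We now show that a quotient of $F_q^*M_L$ with negative degree must have large rank. Throughout this section $X$ has dimension $n\geq2$, the line bundle $A=cH$ is admissible and $P$ is regular. We set
\[
L=P+dA,\qquad \ell=\deg_AL=ad+b,
\]
and assume that $\ell\geq8g^2+2g$. We also fix a decomposition $d=m+\kappa$ into integers $m\geq0$ and $\kappa\geq g$.

\begin{prop}\label{prop:quot}
If $Q$ is a torsion-free quotient of $F_q^*M_L$ with $\deg_AQ=-q\delta$, then
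\[
\rk Q\ \geq\ \binom{m+n-1}{n-1}\cdot\min\left\{\frac{7\delta}{9},\ \kappa\right\}.
\]
\end{prop}

The rest of this section is devoted to the proof. We may assume $\delta>0$, and we put $\rho=\min\{\lceil7\delta/9\rceil,\kappa\}$. Let $U\subset X$ be the open set on which $Q$ is locally free. Its complement has codimension at least two, so a general curve section lies in $U$. For each $y\in U$, the kernel of $(F_q^*M_L)(y)\to Q(y)$ has the form $W_y^{(q)}$ for a subspace
\[
W_y\subset H^0(X,L\otimes\fm_y)\qquad\text{of codimension }\rk Q.
\]
Following an idea from \cite{elm}, we will study this subspace by means of the curves which pass through $y$.

\subsection{The contribution of a single curve}
Let $C\subset U$ be a curve section. For $y\in C$, write $W_y|_C$ for the image of $W_y$ under restriction to $C$, and define
\[
G_{C,y}=H^0(C,L-y)\big/\,W_y|_C.
\]

\begin{lemma}\label{lem:onecurve}
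For all but finitely many $y\in C$, the image of $H^0(C,L-(m+1)y)$ in $G_{C,y}$ has dimension at least $\rho$.
\end{lemma}
\begin{proof}
Let $Q^-$ be the negative part of $Q|_C$, and let $R_j$ be the bundles associated to $L|_C$ in Section \ref{sec:curves}. Since sections of $L|_C$ extend to $X$, there is a surjection $M_L|_C\to R_1$ whose kernel is a trivial bundle. By \eqref{eq:negpart}, the Frobenius pullback of this kernel maps to zero in $Q^-$. So $Q^-$ is a quotient of $F_q^*R_1$, and its degree is at most $-q\delta$. Corollary \ref{cor:curves}(1) now gives
\[
\rk Q^-\geq 8\delta/9.
\]

Let $Q'$ be the image of $F_q^*R_{m+1}$ in $Q^-$. The very ample bundle $H|_C$ has degree $\gamma=a/c$, and $8(m+1)\gamma\leq ad<\ell$. Thus Corollary \ref{cor:curves}(2) yields $\deg Q'\geq-(q\ell/8)\rk Q'$. On the other hand, $Q^-/Q'$ is a quotient of $F_q^*(R_1/R_{m+1})$, which by \eqref{eq:jets} is filtered by line bundles of degree at least $q\ell$. Hence $\deg(Q^-/Q')\geq q\ell\,(\rk Q^--\rk Q')$. The sum of these two degrees is negative, so $\rk Q^--\rk Q'<\rk Q'/8$. Therefore
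\[
\rk Q'\geq\frac89\rk Q^-\geq\frac{64}{81}\,\delta\geq\frac79\,\delta.
\]
For all but finitely many $y$, the map of fibres $(F_q^*R_{m+1})(y)\to Q^-(y)$ has rank equal to $\rk Q'$. The lemma follows because this map factors through $G_{C,y}^{(q)}$.
\end{proof}

Next we show that the same bound survives after imposing further zeros.

\begin{lemma}\label{lem:zeros}
Let $y\in C$ satisfy the conclusion of Lemma \ref{lem:onecurve}. For general $h_1,\dots,h_m$ in $H^0(X,A\otimes\fm_y)$, the image of
\[
h_1\cdots h_m\cdot H^0\big(X,(L-mA)\otimes\fm_y\big)
\]
in $G_{C,y}$ has dimension at least $\rho$.
\end{lemma}
\begin{proof}
The condition is open, so it suffices to find one tuple which satisfies it. As $A$ is very ample, we can choose $h_1,\dots,h_d$ whose divisors on $C$ are $y+Z_i$, where the $Z_i$ are pairwise disjoint of degree $a-1$. Put $L'=L|_C-(m+1)y$. By Lemma \ref{lem:regular},
\[
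\deg\Big(L'-\sum_{i=1}^dZ_i\Big)=b+\kappa-1\geq2g-1,
\]
so $H^0(C,L')$ surjects onto $\bigoplus_iH^0(Z_i,L')$. It follows that $H^0(C,L')$ is the sum of the $d$ subspaces
\[
T_i=H^0\Big(C,L'-\sum_{j\neq i}Z_j\Big).
\]
By the choice of $y$, some $\rho$ of the $T_i$ have a sum whose image in $G_{C,y}$ has dimension at least $\rho$. Since $d-\rho\geq m$, we may renumber so that none of these is among $T_1,\dots,T_m$. Their sum is then contained in $H^0(C,L'-Z_1-\dots-Z_m)$. This last space is the restriction to $C$ of the space in the statement, because sections of $L-mA=P+\kappa A$ extend from $C$ to $X$.
\end{proof}

\subsection{Independence of the contributions}
It remains to add up these contributions over many curves through a single point.

\begin{proof}[Proof of Proposition \ref{prop:quot}]
Let $\mathcal I$ be the space of tuples $(y;f_1,\dots,f_{n-1};h_1,\dots,h_m)$ in which $y\in U$ and all $f_i,h_j$ lie in $H^0(X,A\otimes\fm_y)$. This is a vector bundle over $U$, and hence irreducible. Call a tuple {\em good} if the image of $h_1\cdots h_m\cdot H^0(X,(L-mA)\otimes\fm_y)$ in
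\begin{equation}\label{eq:goodquot}
H^0(X,L\otimes\fm_y)\Big/\Big(W_y+\sum_{i=1}^{n-1}f_i\cdot H^0(X,L-A)\Big)
\end{equation}
has dimension at least $\rho$. After applying $(-)^{(q)}$ to all spaces, this dimension becomes the difference of the ranks of two morphisms of vector bundles on $\mathcal I$. So the good tuples form a constructible set. For general $f_1,\dots,f_{n-1}$, their common zeros form a curve section $C\subset U$, and \eqref{eq:goodquot} surjects onto $G_{C,y}$ for $y\in C$. By Lemmas \ref{lem:onecurve} and \ref{lem:zeros}, the good tuples are therefore dense, so they contain a nonempty open subset of $\mathcal I$. Fix a point $y$ over which the general tuple is good.

Choose general sections $f_{i,j}\in H^0(X,A\otimes\fm_y)$ for $1\leq i\leq n-1$ and $0\leq j\leq m$. For each $\beta\in\bbN^{n-1}$ with $|\beta|=\sum_i\beta_i\leq m$, define
\[
w_\beta=\prod_{i=1}^{n-1}\prod_{j<\beta_i}f_{i,j},\qquad
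V_\beta=w_\beta\cdot H^0\big(X,(L-|\beta|A)\otimes\fm_y\big),\qquad
I_\beta=\sum_{i=1}^{n-1}f_{i,\beta_i}\cdot H^0(X,L-A).
\]
The sections $f_{i,\beta_i}$ and the factors of $w_\beta$ are distinct members of a general collection. Together with $m-|\beta|$ further general sections they form a good tuple, and omitting factors $h_j$ only enlarges the subspace in the definition of goodness. Hence
\begin{equation}\label{eq:jump}
\dim\,(W_y+I_\beta+V_\beta)/(W_y+I_\beta)\geq\rho.
\end{equation}

List the indices $\beta$ in order of non-increasing $|\beta|$. If $\beta'$ precedes $\beta$, then $\beta'_i>\beta_i$ for some $i$. In that case $f_{i,\beta_i}$ divides $w_{\beta'}$, so that $V_{\beta'}\subset I_\beta$. Now start from $W_y$ and add the subspaces $V_\beta$ one at a time. Just before $V_\beta$ is added, the sum is contained in $W_y+I_\beta$, so by \eqref{eq:jump} each step raises the dimension by at least $\rho$. There are $\binom{m+n-1}{n-1}$ steps, and all of them take place inside $H^0(X,L\otimes\fm_y)$, in which $W_y$ has codimension $\rk Q$.
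\end{proof}

\section{Strong stability in higher dimensions}\label{sec:main}

In this section we combine Propositions \ref{prop:sub} and \ref{prop:quot} to prove Theorems A, B and C. We assume throughout that $n\geq2$.

\subsection{An effective bound}
Let $A$ be admissible, let $P$ be regular, and put $L=P+dA$. We write
\[
\ell=\deg_AL=ad+b,\qquad r=\rk M_L=h^0(X,L)-1,\qquad u=n+b/a,
\]
so that $\mu_A(F_q^*M_L)=-q\ell/r$.

\begin{lemma}\label{lem:numerics}
Assume that $d\geq\max\{8nu,\,4ng,\,g^2\}$. Then:
\begin{enumerate}
\item $ad^n/n!\leq r<(8/7)\,ad^n/n!$, and
\item every nonzero torsion-free quotient $Q$ of $F_q^*M_L$ with $\rk Q\leq r/(8a)$ satisfies $\mu_A(Q)>\mu_A(F_q^*M_L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lower bound in (1) follows from Lemma \ref{lem:regular}. Proposition \ref{prop:sub}, applied to $S=M_L$ with $q=1$, gives $r<a(d+u)^n/n!$. The upper bound follows since $(1+u/d)^n\leq\exp(1/8)<8/7$.

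For (2), set $\kappa=\lfloor d/(4n)\rfloor$ and $m=d-\kappa$. We have $\kappa\geq g$ and $\ell\geq64d\geq8g^2+2g$, so the results of Section \ref{sec:quot} apply. Moreover $\kappa\geq d/(5n)$ because $d\geq16n$, and
\[
N:=\binom{m+n-1}{n-1}\geq\Big(1-\frac1{4n}\Big)^{n-1}\frac{d^{n-1}}{(n-1)!}\geq\frac{3n}{4}\cdot\frac{d^{n-1}}{n!}.
\]
Suppose that $Q$ has rank $k\geq 1$ and degree $-q\delta$ with $\delta\geq k\ell/r$. Using $n\geq2$ and assertion (1), we obtain
\[
N\cdot\frac{7\delta}{9}\geq\frac32\cdot\frac79\cdot\frac{ad^n}{n!}\cdot\frac kr>\frac76\cdot\frac78\cdot k>k.
\]
Proposition \ref{prop:quot} therefore forces
\[
k\geq N\kappa\geq\frac3{20}\cdot\frac{d^n}{n!}>\frac{21}{160}\cdot\frac ra>\frac r{8a}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:effective}
If $A$ is admissible, $P$ is regular and $d\geq2b^2$, then $M_{P+dA}$ is strongly stable with respect to $A$.
\end{theorem}
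\begin{proof}
Recall from Lemma \ref{lem:regular} that $b\geq a\geq8^n$ and $b\geq g$. It follows that $8nu\leq2b$ and $4ng\leq b^2$, so Lemma \ref{lem:numerics} applies. We also have
\begin{equation}\label{eq:usmall}
24au\leq24(n+1)b\leq2b^2\leq d.
\end{equation}

Suppose that $0\to S\to F_q^*M_L\to Q\to0$ is destabilising, where $S$ has rank $s$ and degree $-q\delta$. Then $\delta\leq s\ell/r$. Put $\eta=1/(8a)$. Lemma \ref{lem:numerics}(2) gives $s<(1-\eta)r$, so together with Proposition \ref{prop:sub} we have
\[
1\leq\delta\leq(1-\eta)\ell
\qquad\text{and}\qquad
\frac{a}{n!}\Big(\frac\delta a+n\Big)^n>s\geq\frac{\delta r}{\ell}\geq\frac{\delta}{\ell}\cdot\frac{ad^n}{n!}.
\]
In other words, the convex function
\[
\psi(x)=\Big(\frac xa+n\Big)^n-\frac{xd^n}{\ell}
\]
is positive somewhere on the interval $[1,(1-\eta)\ell]$. We obtain a contradiction by showing that it is non-positive at both endpoints.

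At the left endpoint, we use $\ell\leq2ad$ and $d\geq2ab$ to get
\[
\frac{d^n}{\ell}\geq\frac{d^{n-1}}{2a}\geq b^{n-1}\geq8^{n(n-1)}\geq(n+1)^n,
\]
so $\psi(1)\leq0$. At the right endpoint, \eqref{eq:usmall} says that $u\leq\eta d/3$. Hence
\[
\psi\big((1-\eta)\ell\big)\leq\big((1-\eta)d+u\big)^n-(1-\eta)d^n\leq d^n\Big[\Big(1-\frac{2\eta}3\Big)^2-(1-\eta)\Big],
\]
which is negative because $0<\eta<3/4$.
\end{proof}

\begin{cor}\label{cor:elm}
If $A$ is any ample line bundle and $P$ is any line bundle, then $M_{P+dA}$ is strongly stable with respect to $A$ for all sufficiently large $d$.
\end{cor}
\begin{proof}
Choose $e>0$ so that $eA$ is admissible. By Serre vanishing, there is an integer $j$ such that $P+(j+i)A$ is regular with respect to $eA$ for $0\leq i<e$. Now apply Theorem \ref{thm:effective} to each of these $e$ line bundles.
\end{proof}

\begin{rem}
The bound in Theorem \ref{thm:effective} does not involve $p$. Suppose that its hypotheses hold over a field of characteristic zero, and spread $X$, $H$ and $P$ out over a finitely generated $\bbZ$-algebra. The hypotheses persist over a dense open subset of the base, and over this subset the formation of $M_{P+dA}$ commutes with base change. Thus for every $d\geq2b^2$, the reduction of $M_{P+dA}$ at every closed point of this subset is strongly stable. By contrast, a semistable bundle in characteristic zero can fail to have strongly semistable reduction at infinitely many primes \cite{brennermiyaoka}.
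\end{rem}

\subsection{Varying the polarisation}
We will need the Hodge index theorem for real classes. This is well known, and we recall how it follows from the rational case.

\begin{lemma}\label{lem:hodge}
For every ample $\alpha\in N^1(X)_\bbR$, the bilinear form $(D,D')\mapsto D\cdot D'\cdot\alpha^{n-2}$ on $N^1(X)_\bbR$ is nondegenerate and has exactly one positive eigenvalue.
\end{lemma}
\begin{proof}
For rational $\alpha$, or for $n=2$, this is the usual Hodge index theorem. By continuity there is always exactly one positive eigenvalue, so it remains to prove nondegeneracy for $n\geq3$. Let $D$ lie in the kernel, and write $\alpha=\sum t_iY_i$ with $t_i>0$ and $Y_i$ smooth very ample divisors. Then $D\cdot\alpha^{n-2}\cdot Y_i=0$. By induction on $n$ we have $D^2\cdot\alpha^{n-3}\cdot Y_i\leq0$, with equality only if $D|_{Y_i}$ is numerically trivial. The sum of these numbers with weights $t_i$ is zero, so equality holds. Thus $D\cdot Y_1^{n-1}=D^2\cdot Y_1^{n-2}=0$, and $D=0$ by the rational case.
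\end{proof}

\begin{theorem}\label{thm:cones}
Let $\alpha\in N^1(X)_\bbR$ be ample. Let $L_\nu$ be line bundles such that $L_\nu/t_\nu\to\alpha$ for some real numbers $t_\nu\to\infty$, and let $\alpha_\nu\to\alpha$ be ample classes. Then for all large $\nu$, the bundle $L_\nu$ is globally generated and $M_{L_\nu}$ is strongly stable with respect to $\alpha_\nu$.
\end{theorem}
\begin{proof}
We drop the index $\nu$ from $L$, $t$ and the objects which depend on them.

{\bf Claim:} For each $\theta>0$ there is a neighbourhood $\mathcal U_\theta$ of $\alpha$ with the following property. If $A$ is admissible and has a positive multiple in $\mathcal U_\theta$, then for all large $\nu$:
\begin{enumerate}
\item[(i)] we can write $L=P+dA$ with $P$ regular, $u\leq\theta d$ and $d\to\infty$;
\item[(ii)] $\deg_AD/\deg_AL\leq(1+\theta)\deg_{\alpha_\nu}D/\deg_{\alpha_\nu}L$ for every effective divisor $D$.
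\end{enumerate}

To see this, take a small $\varepsilon>0$ and suppose that $A/e-(1-\varepsilon)\alpha$ and $(1+\varepsilon)\alpha-A/e$ are ample for some real $e>0$. By Fujita's vanishing theorem \cite{fujita}, there is an integer $j$ such that the sum of $jA$ and any nef line bundle is regular. Put $d=\lfloor(1-2\varepsilon)t/e\rfloor$. Then $L-(d+j)A$ is ample for large $\nu$, so $P=L-dA$ is regular, and
\[
\limsup\frac ud=\limsup\frac{\ell}{ad}-1\leq\frac1{(1-\varepsilon)(1-2\varepsilon)}-1.
\]
Also, for large $\nu$ the degree of an effective divisor with respect to $A/e$ lies between $(1-2\varepsilon)^{n-1}$ and $(1+2\varepsilon)^{n-1}$ times its degree with respect to $\alpha_\nu$. Both assertions follow once $\varepsilon$ is small enough.

In particular $L$ is globally generated for large $\nu$, and Lemma \ref{lem:numerics} eventually applies to $A$ when $\theta\leq1/(8n)$. Suppose that the theorem fails. After passing to a subsequence, there is for each $\nu$ some $q$ and a sequence $0\to S\to F_q^*M_L\to Q\to0$ which is destabilising with respect to $\alpha_\nu$. Writing $s=\rk S$, we may assume that $s/r$ converges to some $\sigma\in[0,1]$.

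{\bf Case 1:} $\sigma<1$. Choose $\theta\leq1/(8n)$ so small that $(1+\theta)^{2n}\sigma^{n-1}<1$, and fix one $A$ as in the claim. Write $\deg_AS=-qax$. By Proposition \ref{prop:sub}, we have $x\geq1/a$ and $-c_1(S)$ is effective. So (ii) gives $ax\leq(1+\theta)s\ell/r$, while (i) gives $\ell\leq(1+\theta)ad$. Combining these with Proposition \ref{prop:sub} and Lemma \ref{lem:numerics}(1), we find
\[
x\leq(1+\theta)^2\,\frac sr\,d
\qquad\text{and}\qquad
\frac{(x+n)^n}{x}>\frac{n!\,s}{ax}\geq\frac{d^{n-1}}{(1+\theta)^2}.
\]
In this range of $x$ we have $(x+n)^n/x=x^{n-1}+O(d^{n-2})$. Dividing by $d^{n-1}$ and passing to the limit yields $(1+\theta)^{2n}\sigma^{n-1}\geq1$, which is a contradiction.

{\bf Case 2:} $\sigma=1$. By Lemma \ref{lem:hodge}, the map $\beta\mapsto\beta^{n-1}$ from $N^1(X)_\bbR$ to its dual is a local diffeomorphism at $\alpha$. Hence there are finitely many rational ample classes $\beta_i\in\mathcal U_{1/(8n)}$ such that $\alpha^{n-1}$ lies in the interior of the convex hull of the $\beta_i^{n-1}$. Each $\beta_i$ has an admissible multiple, and $\rk Q/r\to0$. So for large $\nu$, Lemma \ref{lem:numerics}(2) gives
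\[
\mu_{\beta_i}(Q)>\mu_{\beta_i}(F_q^*M_L)\qquad\text{for all }i.
\]
These inequalities are linear in $\beta_i^{n-1}$, and $\alpha_\nu^{n-1}$ eventually lies in the convex hull. Thus $\mu_{\alpha_\nu}(Q)>\mu_{\alpha_\nu}(F_q^*M_L)$, which is again a contradiction.
\end{proof}

To deduce Theorem C, suppose that infinitely many classes in $\mathcal K$ contain a line bundle for which its conclusion fails. We can then choose such line bundles $L_\nu$ whose norms $t_\nu$ tend to infinity and for which $\alpha_\nu=L_\nu/t_\nu$ converges. The limit is a nonzero element of $\mathcal K$ and hence ample, so this contradicts Theorem \ref{thm:cones}.

\section{Syzygy bundles on Hermitian curves}\label{sec:hermitian}

We conclude by showing that Theorem A fails in dimension one. The obstruction is the presence of many rational points, and it is detected by comparing a point with its Frobenius image as in the method of St\"ohr and Voloch \cite{sv}.

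\begin{prop}\label{prop:points}
Let $C$ be a curve of genus $g$ which is defined over $\bbF_q$, and let $L$ be a line bundle of degree $\ell\geq2g+1$ on $C$, not necessarily defined over $\bbF_q$. If $F_q^*M_L$ is semistable, then
\[
|C(\bbF_q)|\leq q+\ell+\frac{qg}{\ell-g}.
\]
\end{prop}
\begin{proof}
Write $F_q=\phi\circ\Phi$, where $\Phi$ is the $\K$-linear Frobenius endomorphism of $C$ and $\phi$ is the automorphism of the scheme $C$ induced by the $q$-th power map of $\K$. Then $F_q^*M_L\simeq\Phi^*M_{L'}$, where $L'=\phi^*L$ also has degree $\ell$. The latter bundle is the subbundle of $H^0(C,L')\otimes\cO_C$ with fibres $H^0(C,L'-\Phi(y))$, and evaluation restricts to a map $\Phi^*M_{L'}\to L'$. Since $L'$ is very ample, this map vanishes at $y$ precisely when $\Phi(y)=y$. Its image is therefore a line bundle of degree at most $\ell-|C(\bbF_q)|$. By semistability, this degree is at least $\mu(F_q^*M_L)=-q\ell/(\ell-g)$.
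\end{proof}

\begin{theorem}\label{thm:hermitian}
Let $w\geq4$ be a power of $p$, and let $C$ be the Hermitian curve $x^{w+1}+y^{w+1}+z^{w+1}=0$. If $L$ is a line bundle of degree $\ell\geq w^4$ on $C$, then $M_L$ is not strongly semistable.
\end{theorem}
\begin{proof}
The curve $C$ has genus $g=w(w-1)/2$ and has $w^3+1$ points over $\bbF_{w^2}$. It thus attains the Hasse-Weil bound, and all its Frobenius eigenvalues over $\bbF_{w^2}$ equal $-w$. So if $v$ is an odd power of $w$ and $q=v^2$, then $|C(\bbF_q)|=q+1+2gv$.

Choose such a $v$ for which $\theta=(\ell-g)/v$ lies in $[2/3,\,2w^2/3]$. The bound $\ell\geq w^4$ ensures that this is possible and that $v\geq2g$. If $F_q^*M_L$ were semistable, then Proposition \ref{prop:points} would give
\[
2g-\theta-\frac g\theta\leq\frac{g-1}{v}<\frac12.
\]
But the left side is a concave function of $\theta$. At $\theta=2/3$ it equals $g/2-2/3\geq7/3$, and at $\theta=2w^2/3$ it exceeds $w^2/3-w-3/4\geq7/12$. Hence it exceeds $1/2$ on the whole interval.
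\end{proof}

\begin{rem}
The hypothesis $n\geq2$ enters the proof of Lemma \ref{lem:numerics} through the factor $n$ in the lower bound for $N$. This factor absorbs the loss in Corollary \ref{cor:curves}(1), which in turn accounts for the instability seen above. We have made no attempt to optimise the bound $2b^2$, and we do not know the smallest threshold for strong stability. Nor do we know whether Theorem A remains true when $P$ is replaced by a stable vector bundle of higher rank.
\end{rem}

\end{document}
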